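\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\partial}

\title{An elementary derivation of the equilibrium profile\\
in a coagulation-fragmentation model for animal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degond, Liu and Pego showed that the equilibria of a merging-splitting model
for fish schools are the dilations of one profile, which is an exponential
times a completely monotone function crossing over from $x^{-2/3}$ to
$x^{-3/2}$. Their proof uses Pick functions, complete Bernstein functions
and Tauberian theorems. We prove the full theorem by real-variable calculus.
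The profile is written as an explicit positive mixture of exponentials, and
one partial fraction decomposition shows that it is an equilibrium. Their
results on long-time behavior and on the discrete-size model then follow
from the same formula and a single explicit barrier.
\end{abstract}

\noindent{\bf Key words:} Fish schools, coagulation-fragmentation, complete
monotonicity, Fuss-Catalan distribution, convergence to equilibrium.

\medskip
\noindent{\bf AMS Subject classification:} 45J05, 92D50, 44A10.

\section{Introduction}

Groups of animals form and dissolve continually, and their size statistics
reflect a balance between the two processes. To account for data on schools
of pelagic fish, Niwa \cite{Niwa} simulated a process in which schools merge
and split at rates independent of their size, all ways of splitting being
equally likely. Ma, Johansson and Sumpter \cite{Ma} studied the associated
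mean-field equations. These have no equilibrium in detailed balance, so the
usual way of finding steady states is unavailable.

The mathematical theory is due to Degond, Liu and Pego \cite{DLP}. Their
main theorem \cite[Thm.~5.1]{DLP} says that in the continuous-size model
every nonzero equilibrium is a dilation of a single density
\[
f_\star(x)=\gamma_\star(x)\,e^{-4x/27},
\]
where $\gamma_\star$ is completely monotone and has precisely determined
power-law behavior at $0$ and at $\infty$. It is easy to see that the Laplace
transform $W$ of a normalized equilibrium must solve $1-W=sW^3$. The
difficulty is to show that this algebraic function is the transform of a
positive density, and to recover the shape of that density.

In \cite{DLP} this is done in several stages. The function $W$ is identified
with the generating function of the Fuss-Catalan numbers. Its Pick property
is taken from a lemma of Liu and Pego \cite[Lemma~3]{LP}, whose proof was
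later completed in a corrigendum. The representation theorem for complete
Bernstein functions \cite{SSV} produces $\gamma_\star$. Finally, a local
analysis at the branch point and two Tauberian arguments give the
asymptotics.

In this paper we replace these stages by the formula
\begin{equation}\label{e:gamma}
\boxed{\ \gamma_\star(x)=\frac1{\sqrt3\,\pi}\int_0^\infty
(\cosh2\theta-\cosh\theta)\,
\exp\Bigl(-\frac{2x}{27}(\cosh3\theta-1)\Bigr)\,d\theta .\ }
\end{equation}
The weight is positive, so complete monotonicity is evident. The Laplace
transform of $f_\star$ is the integral of a rational function, and a few
lines show that it solves the cubic. Both power laws follow by dominated
convergence. No complex analysis or Tauberian theory is involved.

We also give short proofs of the convergence theorems of \cite{DLP} and of
their discrete-size counterparts. The barriers used in \cite{DLP} are built
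from differential equations adapted to the initial data. Here a multiple of
$e^{-t/3}s^2$ does the whole job, for finite and for infinite population. It
also gives conservation of population, and a rate of convergence when the
second moment is finite.

Several ingredients come from earlier work. The transformed equation and its
reduction to the cubic, in both models, are those of \cite{DLP}; we include
their derivation. The weight in \eqref{e:gamma} is, after a change of
variable, the Fuss-Catalan density found in radicals by Penson and Solomon
\cite{PS}; see also Penson and \.Zyczkowski \cite{PZ}. Thus
Lemma~\ref{l:transform} below is equivalent to their moment formula. What we
add is its direct verification and its use in this problem. The substitution
behind it is the classical triple-angle solution of a cubic. Krapivsky
\cite{Kr} recently gave a concise formal treatment of the equilibrium,
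including its moments and a trigonometric form of their generating function.
There the existence of the density is taken for granted and the tails are
inferred by matching singularities. Comparison arguments for the transformed
equation go back to \cite{DLP}; see \cite{LNP} for more on infinite
populations. Measuring a difference of transforms against $s^2$ is an idea
from kinetic theory \cite{GTW}, applied to pure coagulation by Ca\~nizo, Lods
and Throm \cite{CLT}.

The paper is arranged as follows. Section~\ref{s:models} sets out the two
models. Part~I treats continuous sizes. The main theorem is proved in
section~\ref{s:eqC}, and the dynamics are studied in section~\ref{s:timeC}.
Part~II treats discrete sizes. No result of \cite{DLP} is used in the proofs.
We do not revisit its existence theorems or its discrete-to-continuum limit.
Theorem numbers for \cite{DLP} refer to the arXiv version.

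\section{Models C and D}\label{s:models}

We normalize the rates as in \cite{DLP}, and write $m_k$ for the $k$th moment
of a measure or a sequence.

\subsection{Continuous size}

A solution of {\bf Model C} is a narrowly continuous family $(F_t)_{t\ge0}$
of finite nonnegative measures on $(0,\infty)$ that satisfies, in
time-integrated form,
\begin{equation}\label{e:C}
\begin{split}
\frac d{dt}\int\varphi\,dF_t
&=\iint\bigl(\varphi(x+y)-\varphi(x)-\varphi(y)\bigr)F_t(dx)F_t(dy)\\
&\quad+\int\Bigl(\frac2x\int_0^x\varphi(y)\,dy-\varphi(x)\Bigr)F_t(dx)
\end{split}
\end{equation}
for every $\varphi\in C[0,\infty]$. An equilibrium is a solution that does
not depend on $t$.

\subsection{Discrete size}

A solution of {\bf Model D} is a continuous curve $f(t)=(f_i(t))_{i\ge1}$ of
nonnegative sequences in $\ell^1$ that satisfies, in time-integrated form,
\begin{equation}\label{e:D}
\frac d{dt}\sum_i\varphi_if_i
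=\sum_{i,j}(\varphi_{i+j}-\varphi_i-\varphi_j)f_if_j
+\sum_i\Bigl(\frac2{i+1}\sum_{j=1}^i\varphi_j-\varphi_i\Bigr)f_i
\end{equation}
for every bounded sequence $(\varphi_i)$. In both models $m_0'\le m_0$, so
zero data give the zero solution. We leave this case aside.

\subsection{Standard facts}

We use the elementary evaluations
\begin{equation}\label{e:elem}
\int_0^\infty\frac{dv}{1+v^3}=\int_0^\infty\frac{v\,dv}{1+v^3}
=\frac{2\pi}{3\sqrt3},\qquad
\Gamma(\tfrac13)\Gamma(\tfrac23)=\frac{2\pi}{\sqrt3},
\end{equation}
and the fact that a finite measure on $[0,\infty)$ is determined by its
Laplace transform.

For the dynamics we also need the continuity theorem
\cite[XIII.1]{Feller}. Let $G_t$, $G$ be finite nonnegative measures on
$[0,\infty)$ with bounded total masses. If the Laplace transform of $G_t$
tends to that of $G$ at every $s>0$, then $G_t\to G$ \emph{vaguely}, that is,
against continuous functions vanishing at infinity. Vague convergence
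together with $m_0(G_t)\to m_0(G)$ implies \emph{narrow} convergence, that
is, against all bounded continuous functions.

\part{Continuous sizes}

\section{Equilibria of Model C}\label{s:eqC}

The following is Theorem~5.1 of \cite{DLP}, with the profile made explicit.

\begin{theorem}\label{t:main}
Define $\gamma_\star$ by \eqref{e:gamma} and put
$f_\star(x)=\gamma_\star(x)e^{-4x/27}$. The nonzero equilibria of Model C are
exactly the measures
\begin{equation}\label{e:Fmu}
F^\mu(dx)=\frac1\mu f_\star\Bigl(\frac x\mu\Bigr)dx,\qquad 0<\mu<\infty,
\end{equation}
and $m_1(F^\mu)=\mu$. The function $\gamma_\star$ is positive, smooth and
completely monotone, with
\begin{equation}\label{e:asym}
\gamma_\star(x)\sim\frac{x^{-2/3}}{\Gamma(1/3)}\quad(x\to0),\qquad
\gamma_\star(x)\sim\frac98\,\frac{x^{-3/2}}{\Gamma(1/2)}\quad(x\to\infty).
\end{equation}
Moreover $m_0(f_\star)=m_1(f_\star)=1$ and $m_2(f_\star)=6$.
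\end{theorem}

\begin{remark}
Since $K_\nu(y)=\int_0^\infty e^{-y\cosh\tau}\cosh\nu\tau\,d\tau$, the profile
has a closed form in modified Bessel functions, which we shall not need:
\[
f_\star(x)=\frac{e^{-y}}{3\sqrt3\,\pi}\bigl(K_{2/3}(y)-K_{1/3}(y)\bigr),
\qquad y=\frac{2x}{27}.
\]
\end{remark}

\subsection{Reduction to a cubic}

For $s>0$ let $\varphi_s(x)=1-e^{-sx}$. The Bernstein transform of a measure
$F$ is $U(s)=\int\varphi_s\,dF$. Because
\[
\varphi_s(x+y)-\varphi_s(x)-\varphi_s(y)=-\varphi_s(x)\varphi_s(y),\qquad
\frac1x\int_0^x\varphi_s(y)\,dy=\frac1s\int_0^s\varphi_r(x)\,dr,
\]
the choices $\varphi=\varphi_s$ and $\varphi=1$ in \eqref{e:C} give
\begin{equation}\label{e:U}
\D_tU=-U^2-U+2AU,\qquad AU(s,t):=\frac1s\int_0^sU(r,t)\,dr,
\end{equation}
and
\begin{equation}\label{e:logistic}
m_0'=m_0-m_0^2 .
\end{equation}

\begin{lemma}\label{l:cubic}
A nonzero finite measure $F$ on $(0,\infty)$ is an equilibrium if and only if
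$m_0(F)=1$ and, for some constant $\mu\in(0,\infty)$,
\begin{equation}\label{e:cubic}
U(s)=\mu s\,(1-U(s))^3\qquad\text{for all }s>0.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $F$, the right side of \eqref{e:C} is a bounded linear functional
of $\varphi\in C[0,\infty]$. The functions $1$ and $\varphi_s$ span a dense
subspace, by the Weierstrass theorem in the variable $e^{-x}$. So $F$ is an
equilibrium if and only if $m_0(F)=1$ and
\[
s(U^2+U)=2\int_0^sU(r)\,dr\qquad(s>0).
\]
Both sides vanish as $s\to0$, so this equation is equivalent to its
derivative, $s(1+2U)U'=U(1-U)$. When $m_0(F)=1$ we have $0<U<1$, and the last
equation says that
\[
\frac d{ds}\log\frac{U}{s(1-U)^3}=\frac{(1+2U)U'}{U(1-U)}-\frac1s=0.
\qedhere
\]
\end{proof}

\subsection{The Laplace transform of the profile}

\begin{lemma}\label{l:transform}
For every $s>0$, the integral $W(s)=\int_0^\infty e^{-sx}f_\star(x)\,dx$ is
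finite and satisfies $1-W=sW^3$.
\end{lemma}

\begin{proof}
Write $27s=a^3+a^{-3}-2$ with $a>1$. Integrating first in $x$ (Tonelli), we
get
\[
W=\frac{27}{\sqrt3\,\pi}\int_0^\infty
\frac{\cosh2\theta-\cosh\theta}{a^3+a^{-3}+2\cosh3\theta}\,d\theta
=\frac{27}{2\sqrt3\,\pi}\int_{-\infty}^\infty
\frac{e^{2\theta}-e^{\theta}}{a^3+a^{-3}+2\cosh3\theta}\,d\theta .
\]
Put $u=e^\theta$, so that $(e^{2\theta}-e^\theta)\,d\theta=(u-1)\,du$. We have
\[
\frac1{a^3+a^{-3}+u^3+u^{-3}}
=\frac1{a^3-a^{-3}}\Bigl(\frac{a^3}{u^3+a^3}-\frac{a^{-3}}{u^3+a^{-3}}\Bigr),
\]
and by \eqref{e:elem} with $u=bv$,
\[
\int_0^\infty(u-1)\frac{b^3}{u^3+b^3}\,du=\frac{2\pi}{3\sqrt3}\,(b^2-b)
\qquad(b>0).
\]
Taking $b=a$ and $b=a^{-1}$, and writing $c=a+a^{-1}$, we find
\[
W=3\,\frac{(a^2-a^{-2})-(a-a^{-1})}{a^3-a^{-3}}
=3\,\frac{c-1}{c^2-1}=\frac3{c+1}.
\]
Since $27s=c^3-3c-2=(c-2)(c+1)^2$, it follows that
$sW^3=\dfrac{c-2}{c+1}=1-W$.
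\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

1. {\sl Moments.} Let $s\downarrow0$. The relation $W+sW^3=1$ gives
$W\to1$, and then
\[
\frac{1-W}s=W^3\to1,\qquad
\frac{W-1+s}{s^2}=\frac{1-W^3}{s}=W^3(1+W+W^2)\to3 .
\]
By monotone convergence these three limits are, in turn, $m_0(f_\star)$,
$m_1(f_\star)$ and $\frac12m_2(f_\star)$.

\medskip\noindent
2. {\sl Equilibria.} The Bernstein transform of $f_\star$ is therefore
$U_\star=1-W$. The measure $F^\mu$ has total mass $1$, first moment $\mu$ and
transform $U_\star(\mu s)$. This transform satisfies \eqref{e:cubic} by
Lemma~\ref{l:transform}, so $F^\mu$ is an equilibrium. Conversely, any
nonzero equilibrium $F$ has mass $1$ and satisfies \eqref{e:cubic} for some
$\mu$. As $u/(1-u)^3$ is strictly increasing on $(0,1)$, its transform is
$U_\star(\mu s)$. Hence $F$ and $F^\mu$ have the same Laplace transform, and
$F=F^\mu$.

\medskip\noindent
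3. {\sl Complete monotonicity.} The substitution
$\xi=\frac2{27}(\cosh3\theta-1)$ turns \eqref{e:gamma} into
\begin{equation}\label{e:rho}
\gamma_\star(x)=\int_0^\infty e^{-x\xi}\rho(\xi)\,d\xi,\qquad
\rho(\xi)=\frac{3\sqrt3}{2\pi}\,
\frac{\cosh2\theta-\cosh\theta}{\sinh3\theta}.
\end{equation}
The function $\rho$ is positive, continuous and bounded. Differentiating
under the integral gives $(-1)^n\gamma_\star^{(n)}>0$ for all $n\ge0$.

\medskip\noindent
4. {\sl Asymptotics.} As $\theta\to0$, the hyperbolic quotient in
\eqref{e:rho} is asymptotic to $\theta/2$, and $\xi\sim\theta^2/3$. As
$\theta\to\infty$, it is asymptotic to $e^{-\theta}$, and
$\xi\sim e^{3\theta}/27$. Thus
\begin{equation}\label{e:rhoasym}
\rho(\xi)\sim\frac9{4\pi}\,\xi^{1/2}\quad(\xi\to0),\qquad
\rho(\xi)\sim\frac{\sqrt3}{2\pi}\,\xi^{-1/3}\quad(\xi\to\infty).
\end{equation}
In particular $\rho(\xi)/\xi^p$ is bounded on $(0,\infty)$ for both
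$p=\frac12$ and $p=-\frac13$. Dominated convergence therefore applies to
\[
x^{1+p}\gamma_\star(x)=\int_0^\infty\frac{\rho(y/x)}{(y/x)^p}\,y^pe^{-y}\,dy .
\]
For $p=-\frac13$ and $x\to0$ the limit is
$\frac{\sqrt3}{2\pi}\Gamma(\frac23)=1/\Gamma(\frac13)$. For $p=\frac12$ and
$x\to\infty$ it is $\frac9{4\pi}\Gamma(\frac32)=9/(8\sqrt\pi)$. This is
\eqref{e:asym}, and the theorem is proved. \qed

\section{Long-time behavior for Model C}\label{s:timeC}

The next statement comprises Theorems~7.1 and~8.1 of \cite{DLP}.

\begin{theorem}\label{t:timeC}
Let $F_t$ solve Model C, with $\mu=m_1(F_0)\in(0,\infty]$. Then
$m_1(F_t)=\mu$ for all $t$, and $m_0(F_t)\to1$ as $t\to\infty$. Moreover:
\begin{itemize}
\item[(i)] If $\mu<\infty$, then $F_t\to F^\mu$ and
$xF_t(dx)\to xF^\mu(dx)$ narrowly.
\item[(ii)] If $\mu=\infty$, then $F_t\to0$ vaguely on $[0,\infty)$.
\end{itemize}
\end{theorem}

We work with \eqref{e:U} in a setting that covers Model D as well. Let $I$ be
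$(0,\infty)$ or $(0,1]$. Call a solution $U\ge0$ of \eqref{e:U} on
$I\times[0,\infty)$ \emph{admissible} if it is nondecreasing in $s$, is $C^1$
in $t$, and is bounded on $I\times[0,T]$ for each $T$. By
Theorem~\ref{t:main}, $U_\star(ks)$ is a time-independent admissible solution
for every $k>0$.

\begin{lemma}\label{l:barrier}
Let $U,V$ be admissible and let $b\ge0$. If $U-V\le bs^2$ on $I$ at $t=0$,
then $U-V\le be^{-t/3}s^2$ on $I$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The function $Z=be^{-t/3}s^2$ has $AZ=Z/3$, so $\D_tZ=-Z+2AZ$. Hence
$D=U-V-Z$ satisfies
\[
\D_tD=(V^2-U^2)-D+2AD,\qquad D(s,0)\le0 .
\]
Let $M(t)=\sup_{s\in I}\max(D(s,t),0)$. This function is locally bounded and
lower semicontinuous. Wherever $D>0$ we have $U>V\ge0$, and so
$\D_tD\le2M$. If $D(s,t)>0$, integrate from the last earlier time at which
$D(s,\cdot)$ vanishes. This gives $M(t)\le2\int_0^tM(\tau)\,d\tau$, and
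$M\equiv0$ by Gronwall's inequality.
\end{proof}

\begin{proposition}\label{p:limit}
Let $U$ be admissible, and suppose $U(s,0)/s\to\mu\in(0,\infty]$ as $s\to0$.
Then, with the convention $U_\star(\infty)=1$,
\[
\lim_{s\to0}\frac{U(s,t)}s=\mu\quad(t\ge0),\qquad
\lim_{t\to\infty}U(s,t)=U_\star(\mu s)\quad(s\in I).
\]
\end{proposition}

\begin{proof}
Recall that $U_\star(ks)/s\to k$ as $s\to0$. If $0<k<\mu$, the function
$U_\star(ks)-U(s,0)$ is bounded, and negative for small $s$. It is therefore
at most $b_ks^2$ on $I$ for some $b_k\ge0$. If $k>\mu$, the same holds for
$U(s,0)-U_\star(ks)$. Lemma~\ref{l:barrier} yields
\begin{align*}
U(s,t)&\ge U_\star(ks)-b_ke^{-t/3}s^2\qquad(0<k<\mu),\\
U(s,t)&\le U_\star(ks)+b_ke^{-t/3}s^2\qquad(\mu<k<\infty).
\end{align*}
Dividing by $s$ and letting $s\to0$, then $k\to\mu$, gives the first limit.
Letting $t\to\infty$, then $k\to\mu$, gives the second when $\mu<\infty$.
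When $\mu=\infty$ it gives $\liminf_{t\to\infty}U\ge1$. In that case we note
that $AU\le U$ by monotonicity, so $\D_tU\le U-U^2$ and
$\limsup_{t\to\infty}U\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:timeC}]
By \eqref{e:logistic}, $m_0(F_t)$ is bounded and tends to $1$. The transform
$U(s,t)$ of $F_t$ is nondecreasing in $s$, continuous in $t$, and bounded by
$m_0(F_t)$. The right side of \eqref{e:U} is then continuous in $t$, so $U$ is
admissible on $I=(0,\infty)$. By monotone convergence,
$U(s,t)/s\to m_1(F_t)$ as $s\to0$. Proposition~\ref{p:limit} now shows that
$m_1(F_t)=\mu$ and that
\[
\int e^{-sx}F_t(dx)=m_0(F_t)-U(s,t)\to1-U_\star(\mu s)\qquad(s>0).
\]
The limit is the Laplace transform of $F^\mu$ if $\mu<\infty$, and is zero
otherwise. The continuity theorem gives (ii) and the first claim of (i). In
case (i) the measures $xF_t(dx)$ then converge to $xF^\mu(dx)$ against
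compactly supported continuous functions. All of them have mass $\mu$, so
they converge narrowly.
\end{proof}

\begin{remark}
Suppose $m_2(F_0)<\infty$. Since $y-\frac12y^2\le1-e^{-y}\le y$ for $y\ge0$,
both $U(s,0)$ and $U_\star(\mu s)$ lie between $\mu s-bs^2$ and $\mu s$, where
$b=\max(\frac12m_2(F_0),3\mu^2)$. Lemma~\ref{l:barrier} then gives
\[
|U(s,t)-U_\star(\mu s)|\le b\,e^{-t/3}s^2 .
\]
The exponent agrees with the relaxation rate of the second moment computed in
\cite{Kr}.
\end{remark}

\part{Discrete sizes}

\section{Equilibria of Model D}\label{s:eqD}

The discrete equilibria are Poisson mixtures of the continuous profile. The
following is Theorem~11.1 of \cite{DLP}, again in explicit form.

\begin{theorem}\label{t:eqD}
The nonzero equilibria of Model D are exactly the sequences $f_\mu$ given by
\begin{equation}\label{e:poisson}
f_{\mu,i}=\int_0^\infty e^{-\mu x}\frac{(\mu x)^i}{i!}\,f_\star(x)\,dx,
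\qquad 0<\mu<\infty,
\end{equation}
and $m_1(f_\mu)=\mu$. With $\lambda_\mu=1+\frac4{27\mu}$, one has
$f_{\mu,i}=\gamma_{\mu,i}\lambda_\mu^{-i}$, where $(\gamma_{\mu,i})_i$ is a
completely monotone sequence and
\[
\gamma_{\mu,i}\sim\frac98\Bigl(\frac{\mu\lambda_\mu}\pi\Bigr)^{1/2}i^{-3/2}
\qquad(i\to\infty).
\]
\end{theorem}

\begin{proof}
1. {\sl Transform.} For $s\in I=(0,1]$ put $\psi_i(s)=1-(1-s)^i$. Then
$\psi_{i+j}-\psi_i-\psi_j=-\psi_i\psi_j$, and summing a geometric series gives
\[
\frac1{i+1}\sum_{j=1}^i\psi_j(s)=1-\frac{1-(1-s)^{i+1}}{(i+1)s}
=\frac1s\int_0^s\psi_i(r)\,dr .
\]
Taking $\varphi_i=\psi_i(s)$ in \eqref{e:D}, we see that for any solution
of Model D the function
\begin{equation}\label{e:UD}
U(s,t)=\sum_i\psi_i(s)f_i(t)
\end{equation}
is an admissible solution of \eqref{e:U} on $I$. Also $U(s,t)/s\to m_1(f(t))$
as $s\to0$, by monotone convergence, and
\begin{equation}\label{e:gen}
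m_0(f(t))=U(1,t),\qquad
\sum_if_i(t)z^i=U(1,t)-U(1-z,t)\quad(0\le z<1).
\end{equation}

\noindent
2. {\sl Equilibria.} Summing the exponential series in \eqref{e:poisson} gives
\[
\sum_i\psi_i(s)f_{\mu,i}=\int_0^\infty(1-e^{-\mu sx})f_\star(x)\,dx
=U_\star(\mu s).
\]
Hence $m_1(f_\mu)=\mu$, and for $f=f_\mu$ the right side of \eqref{e:D}
vanishes when $\varphi_i=1-z^i$, $0\le z<1$. That right side has the form
$\sum_i\varphi_iQ_i$ with $(Q_i)\in\ell^1$. Comparing powers of $z$ shows that
every $Q_i$ is zero, so $f_\mu$ is an equilibrium.

Conversely, let $f$ be a nonzero equilibrium and let $\mu=m_1(f)$. By
Proposition~\ref{p:limit}, its transform equals $U_\star(\mu s)$. The
transform tends to $0$ as $s\to0$, which excludes $\mu=\infty$. Then
$f=f_\mu$ by \eqref{e:gen}.

\medskip\noindent
3. {\sl Shape.} Put $L=\mu\lambda_\mu=\mu+\frac4{27}$. Inserting \eqref{e:rho}
in \eqref{e:poisson} and integrating in $x$, we obtain
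\[
\gamma_{\mu,i}=\int_0^\infty\frac{L^i\rho(\xi)}{(L+\xi)^{i+1}}\,d\xi
=\int_0^\infty\frac{\rho(Ly)}{(1+y)^{i+1}}\,dy .
\]
This is a positive mixture of geometric sequences with ratios in $(0,1)$, so
it is completely monotone. Replacing $y$ by $y/i$ and using
\eqref{e:rhoasym},
\[
i^{3/2}\gamma_{\mu,i}=\int_0^\infty\frac{i^{1/2}\rho(Ly/i)}{(1+y/i)^{i+1}}\,dy
\ \to\ \frac{9L^{1/2}}{4\pi}\,\Gamma(\tfrac32)
=\frac98\Bigl(\frac L\pi\Bigr)^{1/2}.
\]
The passage to the limit is justified because, for $i\ge2$, the integrand is
at most a constant times $y^{1/2}(1+y/2)^{-2}$.
\end{proof}

\section{Long-time behavior for Model D}

We finish with Theorems~13.1 and~13.2 of \cite{DLP}.

\begin{theorem}
Let $f(t)$ solve Model D, with $\mu=m_1(f(0))\in(0,\infty]$. As $t\to\infty$:
\begin{itemize}
\item[(i)] If $\mu<\infty$, then $\sum_ii\,|f_i(t)-f_{\mu,i}|\to0$.
\item[(ii)] If $\mu=\infty$, then $f_i(t)\to0$ for each $i$, and
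$m_0(f(t))\to1$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:limit} to \eqref{e:UD}. It gives $m_1(f(t))=\mu$ for
all $t$, and $m_0(f(t))\to U_\star(\mu)$. By \eqref{e:gen}, the generating
function of $f(t)$ converges on $[0,1)$ to that of $f_\mu$ if $\mu<\infty$,
and to zero if $\mu=\infty$. The continuity theorem, applied to the measures
$\sum_if_i(t)\delta_i$ with $z=e^{-s}$, shows that each $f_i(t)$ tends to
$f_{\mu,i}$ or to $0$, respectively. This proves (ii). In case (i) the first
moments of $f(t)$ and $f_\mu$ agree, so
\[
\sum_ii\,|f_i(t)-f_{\mu,i}|=2\sum_ii\,\max(f_{\mu,i}-f_i(t),0).
\]
The terms of the last sum are dominated by $if_{\mu,i}$, so it tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLT}
J.~A. Ca\~nizo, B.~Lods and S.~Throm.
Contractivity for Smoluchowski's coagulation equation with solvable kernels.
arXiv:2003.11848, 2020.

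\bibitem{DLP}
P.~Degond, J.-G. Liu and R.~L. Pego.
Coagulation-fragmentation model for animal group-size statistics.
{\em J. Nonlinear Sci.} 27 (2017), 379--424. arXiv:1510.06077.

\bibitem{Feller}
W.~Feller.
{\em An Introduction to Probability Theory and Its Applications}, Vol.~II.
2nd ed., Wiley, 1971.

\bibitem{GTW}
E.~Gabetta, G.~Toscani and B.~Wennberg.
Metrics for probability distributions and the trend to equilibrium for
solutions of the Boltzmann equation.
{\em J. Stat. Phys.} 81 (1995), 901--934.

\bibitem{Kr}
P.~L. Krapivsky.
Aggregation-fragmentation processes with broken detailed balance.
arXiv:2605.22383, 2026.

\bibitem{LNP}
J.-G. Liu, B.~Niethammer and R.~L. Pego.
Self-similar spreading in a merging-splitting model of animal group size.
{\em J. Stat. Phys.} 175 (2019), 1311--1330.

\bibitem{LP}
J.-G. Liu and R.~L. Pego.
On generating functions of Hausdorff moment sequences.
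{\em Trans. Amer. Math. Soc.} 368 (2016), 8499--8518.
Corrigendum appended to arXiv:1401.8052, version of October 2025.

\bibitem{Ma}
Q.~Ma, A.~Johansson and D.~J.~T. Sumpter.
A first principles derivation of animal group size distributions.
{\em J. Theoret. Biol.} 283 (2011), 35--43.

\bibitem{Niwa}
H.-S. Niwa.
Power-law versus exponential distributions of animal group sizes.
{\em J. Theoret. Biol.} 224 (2003), 451--457.

\bibitem{PS}
K.~A. Penson and A.~I. Solomon.
Coherent states from combinatorial sequences.
In {\em Quantum Theory and Symmetries (Krak\'ow, 2001)}, World Scientific, 2002.

\bibitem{PZ}
K.~A. Penson and K.~\.Zyczkowski.
Product of Ginibre matrices: Fuss-Catalan and Raney distributions.
{\em Phys. Rev. E} 83 (2011), 061118. arXiv:1103.3453.

\bibitem{SSV}
R.~L. Schilling, R.~Song and Z.~Vondra\v cek.
{\em Bernstein Functions: Theory and Applications}. De Gruyter, 2010.

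\end{thebibliography}

\end{document}
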